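# A short proof of the Dirac-type theorem for spanning loose hypertrees of unbounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Im and Zhang determined the asymptotic minimum $\ell$-degree that forces a $k$-uniform hypergraph to contain every rooted spanning loose hypertree, for all $2\le \ell<k$. We give a short proof of their theorem. It treats all trees in the same way, and the only outside result it uses is Azuma's inequality.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. Its *minimum $\ell$-degree* $\delta_\ell$ is the least number of edges containing a given set of $\ell$ vertices. A *loose hypertree* is a $k$-graph built from a single vertex by repeatedly adding an edge that contains exactly one old vertex.

For $1\le d<r$, let $\delta^{\mathrm{PM}}_{r,d}$ be the least $\delta$ with the following property: for every $\eta>0$ and every sufficiently large multiple $N$ of $r$, each $N$-vertex $r$-graph $H$ with $\delta_d(H)\ge(\delta+\eta)\binom{N}{r-d}$ has a perfect matching.

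**Theorem 1** (Chen, Im and Zhang [3]). *Let $2\le\ell<k$ and $\gamma>0$. There is $n_0$ such that the following holds for all $n\ge n_0$. Let $G$ be an $n$-vertex $k$-graph with*
$$\delta_\ell(G)\ge\big(\delta^{\mathrm{PM}}_{k-1,\ell-1}+\gamma\big)\binom{n}{k-\ell},$$
*and let $T$ be an $n$-vertex $k$-uniform loose hypertree. Then for all $\rho\in V(T)$ and $v\in V(G)$ there is an embedding of $T$ into $G$ that maps $\rho$ to $v$.*

The spanning star shows that the constant is best possible [3].

**Previous work.** Komlós, Sárközy and Szemerédi [10] proved that large graphs of minimum degree at least $(1/2+\gamma)n$ contain all spanning trees of bounded degree. For loose hypertrees of bounded degree, the threshold was determined by Pavez-Signé, Sanhueza-Matamala and Stein [11] for $\ell=k-1$, by Pehova and Petrova [12] for $(k,\ell)=(3,1)$, and by Chen and Lo [4] for $\ell=k-2\ge2$.

To our knowledge, the only previous proof of Theorem 1 is the one in [3]. It finds an almost spanning embedding using a hypertree decomposition of Im, Kim, Lee and Methuku [8], a random partition of $G$ with a reservoir, and the rainbow perfect matching theorem of Cheng, Han, Wang and Wang [5]. It completes the embedding by one of two absorption arguments, according to whether a subtree has many leaves or many bare paths. The first uses the rainbow theorem again, and the second uses an absorber lemma from [4].

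**What is new.** We prove Theorem 1 in full without any of these tools and without a case distinction. The proof rests on two observations.

1. *The tree can be embedded one edge at a time.* To attach an edge at a vertex $u$, take any perfect matching in the link of $u$ on the unused vertices, and use a uniformly random edge of that matching. Every normalised degree into the unused set is then a submartingale. So perfect matchings continue to exist until only $O(\log^2 n)$ vertices are unused.

2. *One greedy absorber works for every tree.* Since $k\ge3$, a vertex of degree one can always be reached within $\log_2 n$ edges. Using $O(\log n)$ such vertices, we leave a hole in the embedding that any unused vertex can later fill by a single swap.

The same proof allows each edge of $T$ to have its own host hypergraph, so it also yields the rainbow theorem of [5] (see Section 6).

The absorption method is due to Rödl, Ruciński and Szemerédi [13]. Absorbing by swapping an unused vertex for an embedded one comes from [1, 2], and was used for hypertrees in [3, 4, 11, 12]. Random embeddings guided by fractional perfect matchings, which are related to the first observation, were used for counting problems in [6, 7, 9].

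## 2. Set-up

Let $G,T,\rho,v$ be as in Theorem 1. We may assume that $\gamma<1/2$. Throughout, $n$ is large in terms of $k$ and $\gamma$, and implicit constants depend only on $k$ and $\gamma$. Put
$$V=V(G),\qquad r=k-1,\qquad q=k-\ell,\qquad \delta=\delta^{\mathrm{PM}}_{k-1,\ell-1},\qquad t=\lceil(\ln n)^2\rceil .$$

**Degrees of pairs.** We recall the standard reason why $\delta\ge1/2$. Among $N$ vertices fix a set of odd size $N/2+O(1)$, and take as edges all $r$-sets that meet it in an even number of vertices. This $r$-graph has no perfect matching, and its minimum $(\ell-1)$-degree is $(1/2+o(1))\binom Nq$.

Hence, by double counting, the number of edges of $G$ containing any given pair of vertices is at least
$$\delta_\ell(G)\binom{n-2}{\ell-2}\Big/\binom{k-2}{\ell-2}\ \ge\ \Big(\frac12+\gamma\Big)\binom{n-2}{k-2}. \tag{1}$$

**The tree.** Root $T$ at $\rho$. Each edge has one *top* vertex, the one nearest to $\rho$, and $r\ge2$ *lower* vertices. The *children* of an edge $e$ are the edges whose top is a lower vertex of $e$.

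A *tip* is a vertex that is not the top of any edge. Equivalently, it is a vertex of degree one in $T$ other than $\rho$.

A *subtree* always means one grown from $\rho$ by repeatedly adding an edge of $T$ whose top is already present. Each such addition brings exactly $r$ new vertices. The word "tip" always refers to $T$, not to a subtree.

## 3. The absorber

We first show that a tip is always nearby, and that its edge can be embedded so that the tip has many possible images.

**Lemma 2.** *Every subtree $T'\ne T$ can be extended by successively adding at most $\log_2 n$ edges, the last of which contains a tip.*

*Proof.* Start with an edge outside $T'$ whose top is in $T'$. If the current edge contains no tip, then it has at least two children, and we move to a child with the fewest descendant edges. Count each edge as one of its own descendants. The number of descendants is at most $n/2$ at the start and at least halves with each move. So we visit at most $\log_2 n$ edges. ∎

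**Lemma 3.** *Let $Z\subseteq V$ with $|Z|\le\sqrt n$, and let $u\in Z$, $a\in V\setminus Z$ and $W\subseteq V\setminus Z$. There is a $(k-2)$-set $Q\subseteq V\setminus Z$ such that $Q\cup\{u,a\}\in E(G)$, and $Q\cup\{u,w\}\in E(G)$ for at least $\gamma|W|$ vertices $w\in W$.*

*Proof.* Choose a $(k-2)$-set $Q\subseteq V\setminus Z$ uniformly at random. For $w\in V\setminus Z$, let $\mathcal E_w$ be the event that $Q\cup\{u,w\}\in E(G)$. Only $o(n^{k-2})$ sets of size $k-2$ meet $Z$, so (1) gives $\mathbb P(\mathcal E_w)\ge(1+\gamma)/2$. Therefore
$$\mathbb P(\mathcal E_w\mid\mathcal E_a)\ge \mathbb P(\mathcal E_w\cap\mathcal E_a)\ge\gamma .$$
So, conditional on $\mathcal E_a$, the expected number of $w\in W$ for which $\mathcal E_w$ holds is at least $\gamma|W|$. ∎

**Lemma 4.** *There are a subtree $T_0$ with at most $\sqrt n$ vertices, a set $Y\subseteq V(T_0)$ of $rt$ tips, and an injection $\varphi:V(T_0)\setminus Y\to V$ with $\varphi(\rho)=v$, such that the following holds. Let $A$ be the image of $\varphi$. For every $B\subseteq V\setminus A$ with $|B|=rt$, there is an embedding $\psi$ of $T_0$ into $G$ that has image $A\cup B$ and agrees with $\varphi$ on all vertices that are not tips.*

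*Proof.* We grow $T_0$ and $\varphi$ together, starting from $\varphi(\rho)=v$. Call a vertex of $G$ *free* if it is not in the current image $Z$ of $\varphi$. The set of free vertices only shrinks. Some tips will be *marked*, at most one in each edge. A marked tip $x$ in an edge $e$ *accepts* a vertex $w\in V$ if
$$\varphi(e\setminus\{x\})\cup\{w\}\in E(G).$$

*A step.* Extend the current subtree by Lemma 2. Embed all the new edges except the last, one at a time, using Lemma 3 with $W=\emptyset$ to find free images for their lower vertices. Mark a tip $x$ of the last edge, and let $u$ be the image of the top of that edge.

Now choose a free vertex $a$ and a set $W$ of free vertices, as specified below. Map the $k-2$ lower vertices of the last edge other than $x$ onto the set $Q$ given by Lemma 3. Then $a$ is still free, and $x$ accepts $a$ and at least $\gamma|W|$ vertices of $W$.

*A round.* Let $h=\lceil\gamma^{-1}\ln n\rceil$. A round consists of $h+1$ steps, whose marked tips we call $y,x_1,\dots,x_h$. We perform $rt$ rounds. Together they add at most $rt(h+1)\log_2 n=O(\log^4n)$ edges. So the subtree never has more than $\sqrt n$ vertices, and Lemmas 2 and 3 always apply. The choices within a round are as follows.

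- In the step for $y$, let $a$ be any free vertex and let $W$ be the set of all free vertices. Leave $y$ unembedded and put it in $Y$. It accepts at least $\gamma(n-\sqrt n)>\sqrt n$ vertices, so throughout the construction it accepts some free vertex.

- In the step for $x_i$, let $a$ be a free vertex accepted by $y$, and let $W$ be the set of free vertices accepted by none of $x_1,\dots,x_{i-1}$. At the end of the step, set $\varphi(x_i)=a$.

After the round, at most $(1-\gamma)^hn<1$ free vertices are accepted by none of $x_1,\dots,x_h$. Thus each round has the following property from then on:
$$\text{$y$ accepts every $\varphi(x_i)$, and every free vertex is accepted by some $x_i$.} \tag{2}$$
Moreover, every edge of $T_0$ disjoint from $Y$ is mapped to an edge of $G$.

*The swaps.* Given $B$, assign its $rt$ vertices bijectively to the $rt$ rounds. In the round that receives $w\in B$, choose $x_i$ accepting $w$, and put
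$$\psi(x_i)=w,\qquad \psi(y)=\varphi(x_i).$$
Let $\psi=\varphi$ on all other vertices. Then $\psi$ is a bijection from $V(T_0)$ to $A\cup B$. Only marked tips receive new images, and by (2) each of them accepts its new image. No edge contains two marked tips, so $\psi$ is an embedding. ∎

## 4. Deleting a random part of a partition

We use Azuma's inequality in the following standard form. If $\xi_0,\dots,\xi_N$ is a submartingale with $|\xi_i-\xi_{i-1}|\le c_i$ for all $i$, then for every $\varepsilon>0$,
$$\mathbb P(\xi_N\le \xi_0-\varepsilon)\le\exp\Big(-\frac{\varepsilon^2}{2\sum_i c_i^2}\Big).$$

**Lemma 5.** *Let $M\ge t$ and let $U_M$ be a set of size $rM$. For $m=M,M-1,\dots,t+1$, partition $U_m$ into $m$ sets of size $r$, in a way that may depend on the history, and delete a uniformly random part to obtain $U_{m-1}$. Let $F$ be a fixed family of $q$-sets, let $f_m$ be the number of its members contained in $U_m$, and put*
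$$X_m=\frac{f_m}{r^q\binom mq},\qquad C=(2q)^q .$$
*Then for all $t\le m\le M$ and $\varepsilon>0$,*
$$\mathbb P(X_m\le X_M-\varepsilon)\le\exp\Big(-\frac{\varepsilon^2m}{2C^2}\Big).$$

*Proof.* Let $m<j\le M$, and note that $j>t\ge q$. Let $D=f_j-f_{j-1}$ be the number of members of $F$ lost in passing from $U_j$ to $U_{j-1}$. Since $\binom{j-1}{q}=(1-q/j)\binom jq$, we have
$$X_{j-1}-X_j=\frac{qf_j/j-D}{r^q\binom{j-1}{q}}. \tag{3}$$
A $q$-set meets at most $q$ of the $j$ parts. So the expectation of $D$, given the history, is at most $qf_j/j$. Hence $X_M,X_{M-1},\dots,X_m$ is a submartingale.

Both $D$ and $qf_j/j$ lie between $0$ and
$$r\binom{rj-1}{q-1}=\frac qj\binom{rj}{q},$$
which is at most $r^qj^{q-1}$. Also $\binom{j-1}q\ge\big(\frac{j-1}{q}\big)^q\ge j^q/C$. So (3) gives $|X_{j-1}-X_j|\le C/j$. Since $\sum_{j>m}j^{-2}\le1/m$, the lemma follows from Azuma's inequality. ∎

## 5. Proof of Theorem 1

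Take $T_0$, $\varphi$ and $A$ from Lemma 4. Let $M=|E(T)|-|E(T_0)|+t$ and $U_M=V\setminus A$. Then
$$|U_M|=n-|V(T_0)|+rt=rM .$$
List the edges of $T$ outside $T_0$ as $e_M,e_{M-1},\dots,e_{t+1}$, so that each comes before its children.

**The process.** For $m=M,M-1,\dots,t+1$, do the following. The top of $e_m$ is not a tip, so it already has an image $u_m$, which lies outside $U_m$. Let $L_m$ be the link of $u_m$ on $U_m$, that is, the $r$-graph on $U_m$ whose edges are the $r$-sets $R$ with $R\cup\{u_m\}\in E(G)$.

Partition $U_m$ into $r$-sets, using a perfect matching of $L_m$ if there is one and an arbitrary partition otherwise. Choose a part $R$ uniformly at random. Extend $\varphi$ by mapping the lower vertices of $e_m$ bijectively onto $R$, and put $U_{m-1}=U_m\setminus R$.

**With positive probability, every $L_m$ has a perfect matching.** For an $\ell$-set $S\subseteq V$, let $F_S$ be the family of $q$-sets that form an edge of $G$ together with $S$. Let $f_m(S)$ and $X_m(S)$ be the quantities in Lemma 5 for $F=F_S$. Since $|A|\le\sqrt n$, the degree condition gives $X_M(S)\ge\delta+\gamma-o(1)$.

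Apply Lemma 5 with $\varepsilon=\gamma/2$, and take a union bound over all $S$ and $m$. The failure probability is at most
$$n^{\ell+1}\exp\Big(-\frac{\gamma^2t}{8C^2}\Big)=o(1).$$
So we may fix an outcome in which $X_m(S)\ge\delta+\gamma/3$ for all $S$ and all $t\le m\le M$. We have $r^q\binom mq=(1-o(1))\binom{rm}q$ uniformly for $m\ge t$, and therefore
$$f_m(S)\ge\Big(\delta+\frac\gamma4\Big)\binom{rm}{q}.$$

The degree in $L_m$ of an $(\ell-1)$-set $S'\subseteq U_m$ is exactly $f_m(S'\cup\{u_m\})$. Also $q=r-(\ell-1)$, and $|U_m|=rm\ge rt$ is a large multiple of $r$. By the definition of $\delta=\delta^{\mathrm{PM}}_{r,\ell-1}$, every $L_m$ has a perfect matching. Thus no arbitrary partition was used, and $\varphi(e_m)\in E(G)$ for every $m$.

**Finishing.** The set of unused vertices is $U_t$, which has size $rt$. Lemma 4 with $B=U_t$ gives an embedding $\psi$ of $T_0$ with image $A\cup U_t$. Using $\psi$ on $V(T_0)$ and $\varphi$ on the other vertices gives a bijection from $V(T)$ to $V$.

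An edge outside $T_0$ can meet $V(T_0)$ only in its top. That vertex is not a tip, so $\psi$ and $\varphi$ agree on it. Hence every edge of $T$ is mapped to an edge of $G$. Finally, $\rho$ is not a tip, so it is mapped to $v$. ∎

## 6. A by-product

The proof never uses that different edges of $T$ are embedded in the same hypergraph.

**Theorem 6.** *Let $2\le\ell<k$ and $\gamma>0$, and let $n$ be sufficiently large. Let $T$ be an $n$-vertex $k$-uniform loose hypertree and let $V$ be a set of size $n$. For each $e\in E(T)$, let $G_e$ be a $k$-graph on $V$ satisfying the degree condition of Theorem 1. Then for all $\rho\in V(T)$ and $v\in V$ there is a bijection $\varphi:V(T)\to V$ with $\varphi(\rho)=v$ and $\varphi(e)\in E(G_e)$ for every $e\in E(T)$.*

*Proof.* In the proof of Lemma 4, use $G_e$ when applying Lemma 3 to an edge $e$, and when defining what the marked tip of $e$ accepts. In Section 5, take $L_m$ to be the link in $G_{e_m}$. The union bound now also runs over the at most $n$ host hypergraphs, and is still $o(1)$. Nothing else changes. ∎

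For example, let $1\le d<r$, let $m$ be large, and let $H_1,\dots,H_m$ be $r$-graphs on the same $rm$ vertices with $\delta_d(H_i)\ge(\delta^{\mathrm{PM}}_{r,d}+2\gamma)\binom{rm}{r-d}$. Add a new vertex $v$. Let $G_i$ consist of the sets $R\cup\{v\}$ with $R\in E(H_i)$, together with all $(r+1)$-sets avoiding $v$. Apply Theorem 6 with $(k,\ell)=(r+1,d+1)$ to the star with $m$ edges, rooted at its centre. This gives a perfect matching with one edge from each $H_i$, which is the rainbow perfect matching theorem of [5].
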